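\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathbf m}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\gh}{g_{\rm hom}}
\newcommand{\Eh}{E_{\rm hom}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

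\title[Free-discontinuity functionals in arbitrary random domains]{Stochastic homogenisation of free-discontinuity functionals in arbitrary random domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the almost sure $\Gamma$-limit of scalar free-discontinuity energies on a stationary random set, with no assumption on the geometry of the set. The surface density is given by the usual cell formula. The volume density is given by a new formula, and can be strictly smaller than the one computed with Sobolev functions, even when the limit is non-degenerate. Bounded sequences with bounded energy are precompact if and only if the set is connected, in a suitable sense, and the surface density is positive. For perforations by disjoint balls we show that logarithmic mixing makes any separation or size condition unnecessary, whereas under ergodicity alone no moment condition on the gaps suffices.
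\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the limit, as $\e\to0$, of the random functionals
\begin{equation}\label{Ee}
E_\e(\om)(u,A)=\int_{A\cap\e D(\om)}f\Big(\om,\frac x\e,\nabla u\Big)dx+\int_{S_u\cap A\cap\e D(\om)}g\Big(\om,\frac x\e,\nu_u\Big)d\HH .
\end{equation}
Here $A\subset\R^n$ is a bounded Lipschitz domain, $u$ is a scalar special function of bounded variation, $f$ and $g$ are stationary integrands, and $D$ is a stationary random set. One may think of $u$ as the antiplane displacement of a brittle body with traction-free pores $\e K(\om)$, where $K(\om):=\R^n\setminus D(\om)$.

Connected periodic domains were treated by Focardi, Gelli and Ponsiglione \cite{FGP}, Cagnetti and Scardia \cite{CS}, and Barchiesi and Focardi \cite{BF}. Random integrands without perforations were treated by Cagnetti, Dal Maso, Scardia and Zeppieri \cite{CDMSZ}. The closest result to ours, and as far as we know the most general one available for \eqref{Ee}, is due to Pellet, Scardia and Zeppieri \cite{PSZ}. They assume that $K(\om)$ consists of balls with uniformly bounded radii whose mutual distances are uniformly bounded from below. By constructing an extension operator they prove compactness, and $\Gamma$-convergence to a non-degenerate functional whose two densities are computed separately, with Sobolev functions and with partitions. They ask whether separation on average would be enough \cite[Section 1.2]{PSZ}.

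For Sobolev functionals much more general geometries are understood. Zhikov's methods, based on solenoidal fields and on a weak notion of connectedness, avoid extension operators \cite{JKO,Zh,ZP}, and Heida \cite{He} constructs extension operators with a loss of integrability under moment conditions. For \eqref{Ee} there is a further obstacle. A narrow neck of $D$ can be broken at almost no cost, and so the volume and surface terms may interact. Interactions of this kind are known for high-contrast coefficients depending on $\e$; see, \textit{e.g.}, \cite{PSZ0}.

\subsection{Overview of the main results} We remove all geometric assumptions: $D(\om)$ is only a Borel set, and ergodicity is not required.

\smallskip
\textbf{The $\Gamma$-convergence result.} The whole family $E_\e(\om)$ $\Gamma$-converges almost surely (Theorem \ref{main}). The surface density $\gh$ is a seminorm, and the limit is a free-discontinuity functional acting on the slices orthogonal to its kernel. The volume density is
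\[
\fh(\om,\xi)=\lim_{\lambda\to\infty}\limsup_{t\to\infty}\frac1{t^n}\inf\bigg\{\int_{Q_t\cap D(\om)}f(\om,x,\nabla u)\,dx+\lambda\int_{S_u\cap D(\om)}(1+|[u]|)\,d\HH\bigg\},
\]
where $u=\xi\cdot x$ near $\partial Q_t$. Cracks cannot be omitted from this formula (Proposition \ref{examples}).

The lower bound comes from two kinds of stationary vector fields, which we call flows and cycles. They are dual, respectively, to the total opening and to the area of the cracks. Duality also provides two approximations of the corrector. One is uniformly small, but has the correct gradient only in $L^1$. The other has the correct gradient in $L^p$ and a small jump set, but its size is not controlled. The key step (Lemma \ref{corrector}) merges them by cutting along level sets of their difference.

The use of solenoidal fields vanishing in the holes goes back to Zhikov. The duality between flows and cuts follows Strang \cite{St} and, in periodic homogenisation, Chambolle and Thouroude \cite{ChT}. We also borrow the chain-rule characterisation of $SBV$ due to Ambrosio and to Alberti and Mantegazza \cite{AM}, and the familiar approximation by piecewise constant functions via the coarea formula (see, \textit{e.g.}, \cite{BDV}).

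\smallskip
\textbf{The compactness criterion.} Compactness holds exactly when $D(\om)$ is connected in the sense of Definition \ref{conn} and $\gh$ is a norm. If in addition $D(\om)$ is locally Lipschitz, with no control on the constants, then $\fh$ is given by the Sobolev formula. For such sets, therefore, these two conditions are necessary and sufficient for the conclusions of \cite{PSZ} to hold almost surely.

\smallskip
\textbf{Separation on average.} For disjoint balls the question in \cite{PSZ} has a twofold answer. Under a logarithmic mixing rate, neither separation nor a bound on the radii is needed (Theorem \ref{mixing}). In the class of all ergodic media, no moment condition on the gaps and radii can replace uniform separation (Proposition \ref{examples}).

\subsection{Conclusions and outlook} Our arguments rely on convex duality, and hence on $u$ being scalar. We do not treat vector-valued quasiconvex energies. We also do not claim that the exponent in our mixing condition is optimal.

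\section{Setting of the problem and statement of the main result}

\subsection{Notation} Throughout, $n\ge2$, $p>1$, and $q:=p/(p-1)$.
\begin{itemize}
\item $Q_t(x)$ is the open coordinate cube with centre $x$ and side $t$; $Q_t:=Q_t(0)$ and $Q:=Q_1$. A superscript $\nu$ indicates a rotated cube with a face orthogonal to $\nu\in\mathbb S^{n-1}$.
\item $\ell_\xi(x):=\xi\cdot x$, and $u_{x,\nu}$ is the characteristic function of $\{y:(y-x)\cdot\nu\ge0\}$.
\item $\mathcal A$ is the class of bounded Lipschitz domains, and $|B|$ is the Lebesgue measure of $B$.
\item $\osc(u,B):=\int_B|u-u_B|\,dx$, where $u_B$ is the mean of $u$ on $B$ (zero if $|B|=0$).
\item $MS^p(u,B):=\int_B|\nabla u|^pdx+\HH(S_u\cap B)$ for Borel sets $B$, and $[u]:=u^+-u^-$.
\end{itemize}
We follow \cite{AFP} for $BV$ functions. For $U$ bounded and open, $SBV^p(U)$ consists of the $u\in SBV(U)$ with $MS^p(u,U)<\infty$. The space $GSBV^p(U)$ consists of the $u\in L^1(U)$ whose truncations lie in $SBV(U)$ and for which $MS^p(u,U)<\infty$. We set
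\[
\U(U):=SBV^p(U)\cap L^\infty(U).
\]
Its compactly supported elements, extended by zero, form $\U_c(U)$, and $\U_c(\R^n):=\bigcup_t\U_c(Q_t)$. Its $\{0,1\}$-valued elements form $\mathcal P(U)$. Statements about $\e\to0$ apply along any sequence.

\subsection{Stochastic framework} Let $(\Om,\mathcal T,P)$ be a probability space with a jointly measurable group $(\tau_x)_{x\in\R^n}$ of $P$-preserving transformations. A \emph{random domain} is a family of sets
\[
D(\om)=\{x\in\R^n:\tau_x\om\in\widetilde D\},\qquad\widetilde D\in\mathcal T .
\]
We write $\chi$ for the characteristic function of $\widetilde D$, and $D_\e:=\e D(\om)$. We denote by $\av h$ the conditional expectation of $h$ given the invariant sets. Thus $\av\chi$ is the density of $D$.

The integrands $f\colon\Om\times\R^n\times\R^n\to[0,\infty)$ and $g\colon\Om\times\R^n\times\mathbb S^{n-1}\to[0,\infty)$ are jointly measurable. They are stationary, that is, $f(\om,x+y,\cdot)=f(\tau_y\om,x,\cdot)$, and likewise for $g$. We assume that $f$ is continuous in $\xi$ and that, for positive constants $c_1,\dots,c_4$,
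\[
c_1|\xi|^p\le f(\om,x,\xi)\le c_2(1+|\xi|^p),\qquad c_3\le g(\om,x,\nu)=g(\om,x,-\nu)\le c_4 .
\]

The following notion is in the spirit of Zhikov's $p$-connectedness \cite{Zh}.

\begin{defi}\label{conn}
A Borel set $D\subset\R^n$ is \emph{$MS$-connected} if $\osc(u_k,Q_R\cap D)\to0$ for every $R>0$ and every sequence $u_k\in\U(Q_k)$ with $|u_k|\le1$ and $MS^p(u_k,Q_k\cap D)\to0$.
\end{defi}

\begin{rem}\label{rem:conn}
Every connected open set is $MS$-connected. Indeed, by Ambrosio's compactness theorem a subsequence of $(u_k)$ converges a.e.\ in $D$ to a locally constant function. The converse holds for open sets whose boundary has locally finite $\HH$-measure, as one sees by testing with the characteristic function of a component.
\end{rem}

\subsection{Energy functionals and statement of the main result} For $u\in L^1_{\rm loc}(\R^n)$ and $A\in\mathcal A$ we define $E_\e(\om)(u,A)$ by \eqref{Ee} if $u_{|A}\in GSBV^p(A)$, and as $+\infty$ otherwise. We call its volume and surface terms $F_\e(u,A)$ and $G_\e(u,A)$, and we usually omit $\om$. The relevant minimisation problems are
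\begin{align*}
\m^{\rm pc}(\nu,t)&:=\inf\{G_1(u,Q^\nu_t):u\in\mathcal P(Q_t^\nu),\ u=u_{0,\nu}\text{ near }\partial Q_t^\nu\},\\
\m^{1,p}(\xi,t)&:=\inf\{F_1(u,Q_t):u\in W^{1,p}(Q_t),\ u=\ell_\xi\text{ near }\partial Q_t\},\\
\m_\lambda(\xi,t)&:=\inf\Big\{F_1(u,Q_t)+\lambda\int_{S_u\cap D}(1+|[u]|)\,d\HH:u-\ell_\xi\in\U_c(Q_t)\Big\}.
\end{align*}

Given a convex function $\fh\ge0$ and a seminorm $\gh$ on $\R^n$, set $V:=\{\gh=0\}^\perp$ and $m:=\dim V$. For $y\in V^\perp$ let $A_y:=\{z\in V:z+y\in A\}$ and $u_y(z):=u(z+y)$. We define
\begin{equation}\label{Ehom}
\Eh(u,A):=\int_{V^\perp}\bigg(\int_{A_y}\fh(\nabla u_y)\,d\mathcal H^m+\int_{S_{u_y}\cap A_y}\gh(\nu_{u_y})\,d\mathcal H^{m-1}\bigg)d\mathcal H^{n-m}(y)
\end{equation}
if $u_y\in GSBV^p(A_y)$ for a.e.\ $y$, and $\Eh(u,A):=+\infty$ otherwise. For $m=0$ this means $\Eh(u,A)=\fh(0)|A|$. If $\gh$ is a norm, then $\Eh$ is the usual functional
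\begin{equation}\label{usual}
\widetilde E(u,A):=\int_A\fh(\nabla u)\,dx+\int_{S_u\cap A}\gh(\nu_u)\,d\HH,\qquad u\in GSBV^p(A).
\end{equation}

\begin{theo}[Homogenisation theorem]\label{main}
Let $f$ and $g$ be as above and let $D$ be any random domain. There exist measurable functions $\fh,\gh\colon\Om\times\R^n\to[0,\infty)$, deterministic in the ergodic case, and a set $\Om'$ with $P(\Om')=1$, such that the following holds for every $\om\in\Om'$.

\smallskip
{\rm I) (Compactness)} Assume that $\av\chi(\om)>0$. Then the following are equivalent:
\begin{itemize}
\item[(a)] for every $A\in\mathcal A$ and every sequence with
\begin{equation}\label{bound}
\sup_\e\big(E_\e(u_\e,A)+\|u_\e\|_{L^\infty(A\cap D_\e)}\big)<\infty
\end{equation}
there is $u\in SBV^p(A)$ such that, along a subsequence, $\|u_\e-u\|_{L^1(A\cap D_\e)}\to0$;
\item[(b)] $D(\om)$ is $MS$-connected and $\gh(\om,\nu)>0$ for every $\nu\ne0$.
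\end{itemize}

\smallskip
{\rm II) (Almost sure $\Gamma$-convergence)} For every $A\in\mathcal A$, $E_\e(\cdot,A)$ $\Gamma$-converges in $L^1_{\rm loc}(\R^n)$ to $\Eh(\cdot,A)$. The liminf inequality holds as soon as $\|u_\e-u\|_{L^1(A\cap D_\e)}\to0$.

\smallskip
{\rm III) (Properties of $\fh$ and $\gh$)} The function $\gh$ is a seminorm with $\gh(\nu)\le c_4|\nu|$. The function $\fh$ is convex, it is invariant under translations by vectors of $\{\gh=0\}$, and
\begin{equation}\label{growth}
c_1c_4^{-p}\,\gh(\xi)^p\le\fh(\xi)\le c_2(1+|\xi|^p).
\end{equation}

\smallskip
{\rm IV) (Homogenisation formulas)} For all $\nu\in\mathbb S^{n-1}$ and $\xi\in\R^n$,
\begin{equation}\label{cell}
\gh(\nu)=\lim_{t\to\infty}\frac{\m^{\rm pc}(\nu,t)}{t^{n-1}},\qquad
\fh(\xi)=\lim_{\lambda\to\infty}\liminf_{t\to\infty}\frac{\m_\lambda(\xi,t)}{t^n}=\lim_{\lambda\to\infty}\limsup_{t\to\infty}\frac{\m_\lambda(\xi,t)}{t^n}.
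\end{equation}
If $D(\om)$ is a connected open set with locally Lipschitz boundary and $\gh$ is a norm, then
\begin{equation}\label{sob}
\fh(\xi)=\lim_{t\to\infty}t^{-n}\m^{1,p}(\xi,t).
\end{equation}
\end{theo}

In (a), the functions equal to $u_\e$ in $D_\e$ and to $u$ elsewhere converge to $u$ in $L^1(A)$. They belong to $SBV^p(A)$ if $D(\om)$ has locally finite perimeter, and this is the form of compactness used in \cite{PSZ}. If $\av\chi(\om)=0$, then (a) is trivially true.

We say that $K=\R^n\setminus D$ is a \emph{random packing} if $K(\om)$ is a locally finite union of pairwise disjoint closed balls. Then $D(\om)$ is open, smooth and connected, so only the positivity of $\gh$ is at stake. Let $\alpha(L)$ be the supremum of $|P(B\cap B')-P(B)P(B')|$ over events $B,B'$ determined by $K$ in two closed coordinate cubes of side $L$ at distance at least $L$.

\begin{theo}[Packings without separation]\label{mixing}
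Let $K$ be a random packing with $\alpha(L)\le C_0(\log L)^{-8n-5}$ for $L\ge2$. Then there is $c>0$ such that almost surely $\gh(\nu)\ge c|\nu|$ and $\fh(\xi)\ge c|\xi|^p$ for all $\nu$ and $\xi$. Consequently {\rm(a)} and \eqref{sob} hold almost surely, and the $\Gamma$-limit is \eqref{usual}.
\end{theo}

Theorem \ref{main} is proved in Sections \ref{s:dual} and \ref{s:hom}, and Theorem \ref{mixing} in Section \ref{s:pack}.

\section{Preliminaries}

\noindent For a function $h$ on $\Om$ we write $h^\e(x):=h(\tau_{x/\e}\om)$. We use Birkhoff's theorem in the following form \cite[Chapter 7]{JKO}: if $h\in L^r(\Om)$, $1\le r<\infty$, then almost surely $h^\e\wto\av h(\om)$ weakly in $L^r_{\rm loc}(\R^n)$, and $|h^\e|^r$ is locally equi-integrable as $\e\to0$. We apply it to countably many functions only, and tacitly remove the exceptional sets from $\Om'$.

The next lemma covers all the infima and suprema used below; compare \cite[Appendix]{CDMSZ}.

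\begin{lemma}[Measurability]
Let $U$ be a cube, and give $\U(U)$ the Borel structure of $L^1(U)$. Then $u\mapsto\nabla u\in L^p$ is Borel, and $\HH(S_u\cap D(\om))$ and $\int_{S_u\cap D(\om)}g(\om,x,\nu_u)|[u]|\,d\HH$ are jointly measurable in $(\om,u)$. The infimum over $u\in\U(U)$ of a jointly measurable extended real function agrees almost surely with a $\mathcal T$-measurable function.
\end{lemma}

\begin{proof}
By \cite[Theorems 4.7 and 4.8] the sets $\{\|u\|_\infty+MS^p(u,U)\le k\}$ are compact in $L^1(U)$. On each of them $\nabla u$ is weakly continuous, $D^ju$ is weakly$^*$ continuous, and $\HH(S_u\cap O)$ is lower semicontinuous for $O$ open. If $\Phi\in C_c(U\times\mathbb S^{n-1})$ is even in $\nu$, then $\int_{S_u}\Phi(x,\nu_u)|[u]|\,d\HH$ is Borel in $u$: by Reshetnyak's theorem it is the limit of the corresponding integrals for the mollifications of $D^ju$. A monotone class argument gives joint measurability. The last assertion follows from the measurable projection theorem.
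\end{proof}

We need two classical approximation results. The first is the scalar relaxation theorem \cite[Chapter X]{ET}, \cite[Chapter 9]{Da}. The second is the density theorem of Cortesani and Toader \cite[Theorem 3.1]{CT}. Stars denote convex conjugates in the gradient variable.

\begin{lemma}\label{relax}
Let $U$ be a cube and let $h$ be a Carath\'eodory function with $0\le h(x,\xi)\le a(x)+C|\xi|^p$, $a\in L^1(U)$. For every $\eta>0$ there is $\psi\in C_c^\infty(U)$ with $|\psi|\le\eta$ and $\int_Uh(x,\nabla\psi)\,dx\le\int_Uh^{**}(x,0)\,dx+\eta$.
\end{lemma}

\begin{theo}\label{density}
Let $A'\in\mathcal A$ and $u\in\U(A')$. There are $u_k\in\U(A')$ such that $\overline{S_{u_k}}\cap A'$ is the intersection of $A'$ with finitely many $(n-1)$-simplices and agrees with $S_{u_k}$ up to an $\HH$-null set, $u_k\in W^{l,\infty}(A'\setminus\overline{S_{u_k}})$ for all $l$, $u_k\to u$ in $L^1$, $\nabla u_k\to\nabla u$ in $L^p$, and
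\[
\limsup_k\int_{S_{u_k}\cap\overline A}\phi(\nu_{u_k})\,d\HH\le\int_{S_u\cap\overline A}\phi(\nu_u)\,d\HH
\]
for every open $A\Subset A'$ and every continuous even $\phi\ge0$.
\end{theo}

\section{Duality results and compactness}\label{s:dual}

\subsection{Flows} We set
\[
J_\e(\varphi):=\int_{S_\varphi\cap D_\e}g\Big(\om,\frac x\e,\nu_\varphi\Big)|[\varphi]|\,d\HH .
\]
This is a seminorm on $\U(U)$, because the normals to two rectifiable sets agree up to sign a.e.\ on their intersection. For a cube $U$ and $\zeta\in L^1(U;\R^n)$ let
\[
N(\om;\zeta,U):=\inf\Big\{c_4\int_{U\cap D}|\zeta-\nabla\varphi|\,dx+J_1(\varphi):\varphi\in\U_c(U)\Big\}.
\]
This is a seminorm in $\zeta$, bounded by $c_4\|\zeta\|_{L^1(U\cap D)}$, and it is subadditive in $U$. For $w\in L^1(\Om;\R^n)$ put $N_t(w):=t^{-n}N(\om;w^1,Q_t)$. The sequence $\E N_{2^j}(w)$ is nonincreasing, so its limit $\bar N(w)$ is a seminorm, with $\bar N(w)\le c_4\E[\chi|w|]$.

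\begin{defi}
A \emph{flow} is a field $\sigma\in L^\infty(\Om;\R^n)$ such that $\E[\sigma\cdot w]\le\bar N(w)$ for all $w\in L^1(\Om;\R^n)$.
\end{defi}

\begin{lemma}\label{flow}
A field $\sigma$ is a flow if and only if, almost surely, $|\sigma|\le c_4\chi$ and
\begin{equation}\label{flowineq}
\Big|\int_{\R^n}\sigma^\e\cdot\nabla\varphi\,dx\Big|\le J_\e(\varphi)\qquad\text{for all }\e>0,\ \varphi\in\U_c(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\e=1$. The two conditions give
\begin{equation}\label{weakdual}
\int_{Q_t}\sigma^1\cdot\zeta\,dx\le N(\om;\zeta,Q_t)\qquad\text{for all }\zeta\in L^1(Q_t;\R^n).
\end{equation}
Taking $\zeta=w^1$ and expectations shows that $\sigma$ is a flow.

Conversely, let $\sigma$ be a flow. The bound on $\bar N$ gives $|\sigma|\le c_4\chi$. Fix $R\in\N$, $\zeta\in C_c(Q_R;\R^n)$ and $B\in\mathcal T$, and set $w(\om):=\int\chi_B(\tau_{-y}\om)\zeta(y)\,dy$. Then $w^1=\int\chi_B(\tau_z\om)\zeta(\cdot-z)\,dz$. For $z\in Q_{t-R}$ we have $N(\om;\zeta(\cdot-z),Q_t)\le N(\tau_z\om;\zeta,Q_R)$. Since $N$ is a continuous seminorm,
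\[
N(\om;w^1,Q_t)\le\int_{Q_{t-R}}\chi_B(\tau_z\om)N(\tau_z\om;\zeta,Q_R)\,dz+C(\zeta,R)\,t^{n-1}.
\]
Therefore
\[
\E\Big[\chi_B\int\sigma^1\cdot\zeta\,dx\Big]=\E[\sigma\cdot w]\le\bar N(w)\le\E[\chi_BN(\cdot\,;\zeta,Q_R)].
\]
As $B$ is arbitrary and $L^1(Q_R)$ is separable, \eqref{weakdual} holds almost surely for all $t=R\in\N$. Choosing $\zeta=\pm\nabla\varphi$ gives \eqref{flowineq}.
\end{proof}

\begin{lemma}[Maximal flows]\label{maxflow}
For $w\in L^1(\Om;\R^n)$ there is a flow $\sigma_w$ with $\E[\sigma_w\cdot w]=\bar N(w)$. For any such $\sigma_w$ and any flow $\sigma$ we have $\av{\sigma\cdot w}\le\av{\sigma_w\cdot w}$ almost surely. Moreover, almost surely, for every open rectangular box $U$, in any orientation, there are $\varphi_\e\in\U(U)$ with $\|\varphi_\e\|_\infty\to0$ and
\[
\limsup_{\e\to0}\Big(c_4\int_{U\cap D_\e}|w^\e-\nabla\varphi_\e|\,dx+J_\e(\varphi_\e)\Big)\le\av{\sigma_w\cdot w}\,|U| .
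\]
\end{lemma}

\begin{proof}
The Hahn--Banach theorem gives $\sigma_w$. Define $N_t^M(w)$ like $N_t(w)$, with the additional constraint $|\varphi|\le M$, and set $\gamma:=\inf_{t,M\in\N}\av{N_t^M(w)}$. By monotone convergence $\E\gamma\le\bar N(w)$. By \eqref{weakdual}, $\av{\sigma\cdot w}\le\gamma$ almost surely for every flow $\sigma$. Comparing expectations we find $\gamma=\av{\sigma_w\cdot w}$.

Fix $t,M$ and a box $U'\Supset U$. The mean over $y\in Q_t$ of
\[
\sum_{z\in(y+t\Z^n)\cap U'/\e}(\e t)^nN_t^M(w)(\tau_z\om)
\]
equals $\int_{U'}(N_t^M(w))^\e dx$, which tends to $\av{N_t^M(w)}|U'|$. For each $\e$ choose $y$ for which the sum does not exceed its mean. For small $\e$ the disjoint cubes $\e Q_t(z)$ cover $U$ up to a null set. Pasting rescaled almost minimisers in these cubes gives $\varphi_\e$ with $|\varphi_\e|\le\e M$ for which the upper limit is at most $\av{N_t^M(w)}|U'|$. A diagonal argument in $t$, $M$ and $U'$ concludes the proof.
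\end{proof}

\subsection{Cycles} Flows detect the total opening of the cracks but not their area. To detect the area we set, for $\zeta\in L^p(Q_R;\R^n)$,
\[
\Delta_R(\om;\zeta):=\lim_{\theta\to0^+}\inf\big\{\|\zeta-\nabla u\|_{L^p(Q_R\cap D)}:u\in\U(Q_R),\ \HH(S_u\cap D)\le\theta\big\}.
\]
This is a seminorm in $\zeta$, bounded by $\|\zeta\|_{L^p(Q_R\cap D)}$. Hence $\bar\Delta_R(w):=\E\Delta_R(\cdot\,;w^1)$ is a continuous seminorm on $L^p(\Om;\R^n)$. It is nondecreasing in $R$ and depends only on $\chi w$.

\begin{defi}
A \emph{cycle} is a field $\rho\in L^q(\Om;\R^n)$ such that, for some $R\in\N$, we have $\E[\rho\cdot w]\le\bar\Delta_R(w)$ for all $w\in L^p(\Om;\R^n)$.
\end{defi}

Cycles vanish outside $\widetilde D$. Testing with constant vectors multiplied by characteristic functions of invariant sets shows that $\av\rho=0$.

\begin{lemma}\label{cycle}
Let $\rho$ be a cycle. Almost surely the following holds. If $U$ is bounded and open, and $u_\e\in\U(U)$ satisfy $\sup_\e\|\nabla u_\e\|_{L^p(U\cap D_\e)}<\infty$ and $\e\HH(S_{u_\e}\cap D_\e)\to0$, then $\rho^\e\cdot\nabla u_\e\to0$ in the sense of distributions in $U$.
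\end{lemma}

\begin{proof}
\textit{Step 1: Representation of $\rho$.} Embed $L^p(\Om;\R^n)$ in $L^p(\Om\times Q_R;\R^n)$ by $w\mapsto w(\tau_y\om)$. By Hahn--Banach, $w\mapsto\E[\rho\cdot w]$ extends to a functional dominated by $W\mapsto\E\Delta_R(\om;W(\om,\cdot))$. Let $\zeta\in L^q(\Om\times Q_R;\R^n)$ represent the extension. Testing with $\chi_B(\om)W(y)$ and using separability we get, almost surely,
\[
\Big|\int_{Q_R}\zeta(\om,y)\cdot W(y)\,dy\Big|\le\Delta_R(\om;W)\quad\text{for all }W\in L^p(Q_R;\R^n).
\]
In particular $\zeta(\om,\cdot)$ vanishes outside $D(\om)$ and has $L^q$-norm at most one. Moreover $\rho(\om)=\int_{Q_R}\zeta(\tau_{-y}\om,y)\,dy$.

\textit{Step 2: Small cracks.} Let $\kappa_\theta(\om)\in[0,1]$ be the supremum of $\int\zeta(\om,\cdot)\cdot\nabla u\,dy$ over all $u\in\U(Q_R)$ with $\|\nabla u\|_{L^p(Q_R\cap D)}\le1$ and $\HH(S_u\cap D)\le\theta$. We claim that $\kappa_\theta\to0$ as $\theta\to0$. Otherwise there are competitors $u_j$ for $\theta=2^{-j}$ with $\int\zeta\cdot\nabla u_j\,dy\ge c>0$. Let $W$ be a weak cluster point of $\chi_D\nabla u_j$. By Mazur's lemma $W$ is a strong limit in $L^p(Q_R\cap D)$ of gradients of convex combinations of $(u_i)_{i\ge j}$, with $j\to\infty$. Their jump sets have measure at most $2^{1-j}$ in $D$. So $\Delta_R(\om;W)=0$, which contradicts $\int\zeta\cdot W\,dy\ge c$.

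\textit{Step 3: Conclusion.} For $\phi\in C_c^\infty(U)$, a change of variables gives
\[
\int\phi\,\rho^\e\cdot\nabla u_\e\,dx=\int\phi(z)\int_{Q_R}\zeta(\tau_{z/\e}\om,y)\cdot\nabla u_\e(z+\e y)\,dy\,dz+O(\e).
\]
Consider the function $y\mapsto u_\e(z+\e y)/\e$. Let $a_\e(z)$ be the $L^p$-norm of its gradient and $s_\e(z)$ the measure of its jump set, both in $Q_R\cap D(\tau_{z/\e}\om)$. By Fubini's theorem $a_\e$ is bounded in $L^p(\supp\phi)$, and $\int_{\supp\phi}s_\e\,dz\le R^n\e\HH(S_{u_\e}\cap D_\e)\to0$. The inner integral is bounded in modulus by $(\kappa_\theta^\e+\chi_{\{s_\e>\theta\}})a_\e$. By H\"older's inequality and Birkhoff's theorem,
\[
\limsup_{\e\to0}\Big|\int\phi\,\rho^\e\cdot\nabla u_\e\,dx\Big|\le C\av{\kappa_\theta^q}^{1/q}.
\]
The right-hand side tends to zero almost surely along $\theta=1/j$.
\end{proof}

\subsection{The homogenised integrands} We now construct $\fh$ and $\gh$ by duality. Here $f^*$ and $f^{**}$ refer to $f(\om,0,\cdot)$. Let
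\[
\mathcal X:=\{v\in L^p(\Om;\R^n):v=\chi v,\ \bar N(v)=0,\ \bar\Delta_R(v)=0\text{ for all }R\in\N\}.
\]
This space is stable under multiplication by characteristic functions of invariant sets. Hence
\begin{equation}\label{orth}
\av{\sigma\cdot v}=\av{\rho\cdot v}=0\quad\text{a.s., for every $v\in\mathcal X$, every flow $\sigma$ and every cycle $\rho$.}
\end{equation}

\begin{propo}\label{integrands}
There are a countable set $\mathcal F$ of flows containing $\sigma_\nu$ for every constant $\nu\in\Q^n$, a countable set $\mathcal S$ of fields $s=k(\sigma+\rho)$ with $k\in\N$, $\sigma\in\mathcal F$ and $\rho$ a cycle, and fields $v_\xi\in\mathcal X$, $\xi\in\Q^n$, such that
\begin{equation}\label{defhom}
\gh(\nu):=\sup_{\sigma\in\mathcal F}|\av\sigma\cdot\nu|,\qquad\fh(\xi):=\sup_{s\in\mathcal S}\big(\av s\cdot\xi-\av{\chi f^*(s)}\big)
\end{equation}
almost surely satisfy part {\rm III)} of Theorem \ref{main} and
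\begin{equation}\label{primal}
\fh(\xi)=\av{\chi f^{**}(\xi+v_\xi)}\qquad\text{for all }\xi\in\Q^n.
\end{equation}
\end{propo}

\begin{proof}
Fix $\xi\in\Q^n$ and set $\Phi(v):=\E[\chi f^{**}(\xi+v)]$. The functional $\Phi+k\bar N+k\bar\Delta_k$ is convex and continuous on $L^p(\Om;\R^n)$. It depends only on $\chi v$ and is coercive in $\chi v$, so it has a minimiser $v_k=\chi v_k$. The minimum is at most $\Phi(0)$. Hence a subsequence of $(v_k)$ converges weakly, and by lower semicontinuity its limit $v_\xi$ lies in $\mathcal X$.

By the sum rule for subdifferentials there is $s_k\in\partial\Phi(v_k)$ of the form $s_k=k(\sigma_k+\rho_k)$, where $\sigma_k$ is a flow, $\rho_k$ is a cycle, and $\E[s_k\cdot v_k]=-k\bar N(v_k)-k\bar\Delta_k(v_k)\le0$. Fenchel's identity gives
\begin{equation}\label{fenchel}
\E[s_k\cdot\xi-\chi f^*(s_k)]=\Phi(v_k)-\E[s_k\cdot v_k]\ge\Phi(v_k).
\end{equation}
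Let $\mathcal S$ consist of all the $s_k$, for all $\xi\in\Q^n$. Let $\mathcal F$ consist of the corresponding $\sigma_k$ and of the $\sigma_\nu$.

Young's inequality and \eqref{orth} give $\fh(\xi)\le\av{\chi f^{**}(\xi+v)}$ almost surely, for each $v\in\mathcal X$. On the other hand \eqref{fenchel} gives $\E\fh(\xi)\ge\Phi(v_\xi)$. This proves \eqref{primal}. The choice $v=0$ yields the upper bound in \eqref{growth} for rational $\xi$. The lower bound follows from
\[
|\av\sigma\cdot\xi|=|\av{\sigma\cdot(\xi+v_\xi)}|\le c_4\av{\chi|\xi+v_\xi|^p}^{1/p}\le c_4(\fh(\xi)/c_1)^{1/p}.
\]
By convexity both bounds extend to all $\xi$. Finally, $V=\{\gh=0\}^\perp$ is the span of $\{\av\sigma:\sigma\in\mathcal F\}$, and all the slopes $\av s=k\av\sigma$ lie in $V$. So $\fh$ is invariant under translations in $V^\perp$.
\end{proof}

The functions in \eqref{defhom} are measurable, and they are deterministic in the ergodic case.

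\subsection{Compactness} For integers $R\le k$ let
\[
o_{R,k}(\om):=\sup\big\{\osc(u,Q_R\cap D):u\in\U(Q_k),\ |u|\le1,\ MS^p(u,Q_k\cap D)\le1/k\big\}.
\]
As $k\to\infty$ this decreases to a limit $o_R$, and $D(\om)$ is $MS$-connected if and only if $o_R(\om)=0$ for all $R$. This property is translation invariant, since $\osc(u,B)\le2\osc(u,B')$ for $B\subset B'$. Thus, almost surely,
\begin{equation}\label{connequiv}
D(\om)\text{ is $MS$-connected}\iff\av{o_R}(\om)=0\text{ for all }R.
\end{equation}

\begin{propo}[Compactness]\label{compact}
Let $\om\in\Om'$ satisfy {\rm(b)} and let $(u_\e)$ satisfy \eqref{bound}. Then there is $u\in L^\infty(A)$ such that $\|u_\e-u\|_{L^1(A\cap D_\e)}\to0$ along a subsequence.
\end{propo}

\begin{proof}
After truncating and normalising we have $u_\e\in\U(A)$, $|u_\e|\le1$ and $MS^p(u_\e,A\cap D_\e)\le C$.

\textit{Step 1: Microscopic oscillations.} Fix $R$. Let $\bar u_\e(x)$ be the mean of $u_\e$ on $Q_{\e R}(x)\cap D_\e$, and put
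\[
a_\e(x):=(\e R)^{-n}\osc(u_\e,Q_{\e R}(x)\cap D_\e).
\]
For $k\ge R$ let $e_\e(x):=MS^p(u_\e(x+\e\,\cdot),Q_k\cap D(\tau_{x/\e}\om))$. On compact subsets of $A$ the integral of $e_\e$ is at most $Ck^n(\e^p+\e)$. Moreover $a_\e\le o_{R,k}^\e+2\chi_{\{e_\e>1/k\}}$. Letting $\e\to0$ and then $k\to\infty$, we deduce from \eqref{connequiv} that $a_\e\to0$ in $L^1_{\rm loc}(A)$.

\textit{Step 2: Averaged flows.} Since $\gh$ is a norm, there are linear combinations $\sigma_1,\dots,\sigma_n$ of elements of $\mathcal F$ with $\av{\sigma_i}(\om)=e_i$. Let $M_\e h(x)$ be the mean of $h$ on $Q_{\e R}(x)$. For $\sigma\in\mathcal F$,
\[
\lim_{\e\to0}\int_A|M_\e\sigma^\e-\av\sigma|\,dx=|A|\,\Big\langle\Big|R^{-n}\int_{Q_R}\sigma^1dx-\av\sigma\Big|\Big\rangle .
\]
The right-hand side tends to zero as $R\to\infty$, by Birkhoff's theorem and conditional dominated convergence. We may therefore let $R=R_\e\to\infty$ so slowly that $\e R_\e\to0$ and that $a_\e\to0$ and $M_\e\sigma_i^\e\to e_i$ in $L^1_{\rm loc}(A)$. Since $\sigma_i^\e$ vanishes outside $D_\e$, the bounded fields $Y^i_\e:=M_\e(u_\e\sigma_i^\e)$ satisfy
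\begin{equation}\label{Y}
|Y^i_\e-\bar u_\e e_i|\le Ca_\e+|M_\e\sigma_i^\e-e_i|\to0\qquad\text{in }L^2_{\rm loc}(A).
\end{equation}

\textit{Step 3: Conclusion.} Testing \eqref{flowineq} with $\phi u_\e$, where $\phi\in C_c^\infty(A)$, gives $|\int u_\e\sigma_i^\e\cdot\nabla\phi\,dx|\le C\|\phi\|_\infty$. Hence $\dive Y_\e^i$ is locally bounded both as a measure and in $W^{-1,\infty}$. By Murat's lemma \cite[Chapter 1]{Ev}, such a family is precompact in $H^{-1}_{\rm loc}(A)$. By \eqref{Y} the same is true of $\partial_i\bar u_\e$. We apply the identity $\|h\|_{L^2}^2=\|h\|_{H^{-1}}^2+\|\nabla h\|_{H^{-1}}^2$ on $\R^n$ to differences of the functions $\phi\bar u_\e$. It shows that, along a subsequence, $\bar u_\e\to u$ in $L^2_{\rm loc}(A)$, and then also $M_\e\bar u_\e\to u$. For $A'\Subset A''\Subset A$ and small $\e$, Fubini's theorem gives
\[
\int_{A'\cap D_\e}|u_\e-M_\e\bar u_\e|\,dx\le\int_{A''}a_\e\,dx\to0 .
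\]
As all the functions are bounded by one, the claim follows.
\end{proof}

\begin{propo}\label{necessary}
If $\om\in\Om'$ and $D(\om)$ is not $MS$-connected, then {\rm(a)} fails.
\end{propo}

\begin{proof}
By \eqref{connequiv}, $\av{o_R}>0$ for some $R$. Averaging over the shifts of a grid, we find for small $\e$ disjoint cubes $Q_R(z_j)\subset Q_{1/\e}$ with $\sum_jo_R(\tau_{z_j}\om)\ge c\e^{-n}$. Put $B_j:=Q_R(z_j)\cap D$. There are $u_j\in\U(Q_{1/\e})$ with $|u_j|\le1$ and $\osc(u_j,B_j)\ge\frac12o_R(\tau_{z_j}\om)$, and with $MS^p(u_j,Q_{1/\e}\cap D)$ as small as we wish.

Let $w:=\cos(\beta+\sum_j\beta_ju_j)$, where $\beta$ is uniform on $(0,2\pi)$, each $\beta_j$ is uniform on $\{\pm\frac12\}$, and all are independent. For every $j$, the expectation of $|w(x)-w(y)|^2$ equals
\[
1-\prod_i\cos\frac{u_i(x)-u_i(y)}2\ \ge\ c\,|u_j(x)-u_j(y)|^2 .
\]
Hence, by the Cauchy--Schwarz inequality, some choice of $\beta$ and $(\beta_j)$ satisfies
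\begin{equation}\label{oscill}
\sum_j\int_{B_j}\int_{B_j}|w(x)-w(y)|^2\,dx\,dy\ge c\sum_j\osc(u_j,B_j)^2\ge c'\e^{-n}.
\end{equation}
If the energies of the $u_j$ are small enough, the functions $u_\e:=w(\cdot/\e)$ satisfy \eqref{bound} in $Q$. Suppose that $\|u_\e-u\|_{L^1(Q\cap D_\e)}\to0$ along a subsequence. Approximating $u$ in $L^1(Q)$ by uniformly continuous functions, we see that the left-hand side of \eqref{oscill} is $o(\e^{-n})$, a contradiction.
\end{proof}

\section{Homogenisation result}\label{s:hom}

\noindent In this section $\om\in\Om'$ is fixed. We first construct local recovery sequences, then prove the homogenisation formulas, and finally the $\Gamma$-convergence.

\begin{lemma}[Volume correctors]\label{corrector}
Let $\xi\in\Q^n$ and let $U$ be a cube. There are $z_\e\in\U_c(U)$ such that
\begin{equation}\label{z}
\|z_\e\|_\infty+\HH(S_{z_\e}\cap D_\e)+\|\nabla z_\e-v_\xi^\e\|_{L^p(U\cap D_\e)}\to0 .
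\end{equation}
For any such $z_\e$ and any Lipschitz function $u$ with $|\nabla u-\xi|\le\delta\le1$ in $U$, there are $\psi_\e\in C_c^\infty(U)$ with $\|\psi_\e\|_\infty\to0$ and
\begin{equation}\label{zenergy}
\limsup_{\e\to0}F_\e(u+z_\e+\psi_\e,U)\le\big(\fh(\xi)+C\delta(1+|\xi|^{p-1})\big)|U| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta_R(\om;v_\xi^1)=0$ for all $R$, there are $w_\e\in\U(U)$ with
\[
\|\nabla w_\e-v_\xi^\e\|_{L^p(U\cap D_\e)}+\HH(S_{w_\e}\cap D_\e)\le\e .
\]
Since $\bar N(v_\xi)=0$, Lemma \ref{maxflow} applies to $v_\xi$ with the zero flow. It gives $\varphi_\e\in\U(U)$ with $\|\varphi_\e\|_\infty\to0$ such that $r_\e:=w_\e-\varphi_\e$ satisfies
\[
\eta_\e:=|Dr_\e|(B_\e)\to0,\qquad\text{where }B_\e:=(U\cap D_\e)\setminus S_{w_\e}.
\]
Put $h_\e:=\sqrt{\eta_\e}+\e$. By the coarea formula,
\[
\int_0^{h_\e}\sum_{j\in\Z}\HH\big(\partial^*\{r_\e>s+jh_\e\}\cap B_\e\big)\,ds=\eta_\e .
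\]
Choose $s\in(0,h_\e)$ such that these level sets have finite perimeter in $U$ and the sum is at most $\eta_\e/h_\e\le h_\e$. The function $\pi_\e:=h_\e\lceil(r_\e-s)/h_\e\rceil$ takes finitely many values and belongs to $\U(U)$. It satisfies
\[
\nabla\pi_\e=0,\qquad|\pi_\e-r_\e|\le h_\e,\qquad\HH(S_{\pi_\e}\cap B_\e)\le h_\e .
\]
We set
\[
z_\e:=w_\e-\pi_\e=\varphi_\e+(r_\e-\pi_\e).
\]
The first expression gives $\nabla z_\e=\nabla w_\e$ and $\HH(S_{z_\e}\cap D_\e)\le\e+h_\e$. The second gives $\|z_\e\|_\infty\to0$. To obtain compact support, we multiply $z_\e$ by cut-off functions $\vartheta_\e\in C_c^\infty(U)$ with $|U\cap\{\vartheta_\e\ne1\}|\to0$ and $\|\nabla\vartheta_\e\|_\infty\|z_\e\|_\infty\to0$. This preserves \eqref{z}, because $|v_\xi^\e|^p$ is equi-integrable.

By Lemma \ref{relax}, applied for each fixed $\e$, it suffices to prove \eqref{zenergy} with $f^{**}$ in place of $f$ and with $\psi_\e=0$. Convexity and the growth bounds give $|f^{**}(\xi_1)-f^{**}(\xi_2)|\le C(1+|\xi_1|+|\xi_2|)^{p-1}|\xi_1-\xi_2|$. The claim then follows from \eqref{z}, Birkhoff's theorem, \eqref{primal}, and the bound $c_1\av{\chi|\xi+v_\xi|^p}\le\fh(\xi)$.
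\end{proof}

\begin{lemma}[Surface correctors]\label{surface}
Let $U=Q_r^\nu(x_0)$. There are $\chi_\e\in\mathcal P(U)$, equal to $u_{x_0,\nu}$ near $\partial U$, such that $\limsup_\e G_\e(\chi_\e,U)\le\gh(\nu)r^{n-1}$.
\end{lemma}

\begin{proof}
Let $0<\delta<r/4$, $U_\delta:=U\cap\{|(x-x_0)\cdot\nu|<\delta\}$ and $\nu'\in\Q^n$. Take $\varphi_\e$ from Lemma \ref{maxflow} for $w=\nu'$ in $U_\delta$, and put $w_\e:=(x-x_0)\cdot\nu-\varphi_\e$. By the coarea formula,
\begin{align*}
\int_\R G_\e(\chi_{\{w_\e>s\}},U_\delta)\,ds&\le c_4\int_{U_\delta\cap D_\e}|\nu-\nabla\varphi_\e|\,dx+J_\e(\varphi_\e)\\
&\le2\delta r^{n-1}\big(\gh(\nu')+c_4|\nu-\nu'|\big)+o(1).
\end{align*}
So there is a level $s$ with $|s|<\delta-\|\varphi_\e\|_\infty$ such that $\{w_\e>s\}$ has finite perimeter and energy at most $r^{n-1}(\gh(\nu')+c_4|\nu-\nu'|)+o(1)$ in $U_\delta$. Its characteristic function agrees with $u_{x_0,\nu}$ near the two faces of $U_\delta$ orthogonal to $\nu$. We use this function in $U_\delta\cap Q^\nu_{r-\delta}(x_0)$, and $u_{x_0,\nu}$ elsewhere. The additional area is at most $C\delta r^{n-2}$. We conclude by letting $\nu'\to\nu$ and $\delta\to0$ diagonally.
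\end{proof}

\begin{theo}[Homogenisation formulas]\label{formulas}
The functions \eqref{defhom} satisfy part {\rm IV)} of Theorem \ref{main}.
\end{theo}

\begin{proof}
We rescale to the unit cube, with $\e=1/t$.

\textit{Step 1: The surface formula.} Lemma \ref{surface} gives the upper bound. For the lower bound, extend any competitors $u_\e$ by $u_{0,\nu}$ outside $Q^\nu$. Let $\phi\in C_c^\infty(Q^\nu_{1+\delta};[0,1])$ be equal to one on $Q^\nu$. Testing \eqref{flowineq} with $\phi u_\e$ gives, for $\sigma\in\mathcal F$,
\[
\Big|\int u_{0,\nu}\,\sigma^\e\cdot\nabla\phi\,dx\Big|\le G_\e(u_\e,Q^\nu)+c_4\big((1+\delta)^{n-1}-1\big).
\]
The left-hand side tends to $|\av\sigma\cdot\nu|\int_{\nu^\perp}\phi\,d\HH\ge|\av\sigma\cdot\nu|$. We let $\delta\to0$ and take the supremum over $\sigma$.

\textit{Step 2: The volume formula.} After rescaling, the penalty in $t^{-n}\m_\lambda$ reads $\lambda\int_{S_u\cap D_\e}(\e+|[u]|)\,d\HH$. It tends to zero for the functions of Lemma \ref{corrector}. Applying that lemma with $u=\ell_\xi$ and rational slopes tending to $\xi$, we get $\limsup_tt^{-n}\m_\lambda(\xi,t)\le\fh(\xi)$ for every $\lambda$.

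Let $\Lambda:=\lim_\lambda\liminf_tt^{-n}\m_\lambda(\xi,t)$. Along a suitable sequence $\e\to0$, with $\lambda\to\infty$, there are $z_\e\in\U_c(Q)$ such that
\[
\limsup_\e F_\e(\ell_\xi+z_\e,Q)\le\Lambda,\qquad\e\HH(S_{z_\e}\cap D_\e)+J_\e(z_\e)\to0 .
\]
For $s\in\mathcal S$, \eqref{flowineq} and Lemma \ref{cycle}, applied in $Q_2$, give $\int s^\e\cdot\nabla z_\e\,dx\to0$. Young's inequality now yields $\Lambda\ge\av s\cdot\xi-\av{\chi f^*(s)}$. Hence $\Lambda\ge\fh(\xi)$.

\textit{Step 3: The Sobolev formula.} By density of smooth functions, $\m^{1,p}\ge\m_\lambda$. In view of Step 2 and \eqref{zenergy}, it suffices to find for each $\xi\in\Q^n$ compactly supported $z_\e\in W^{1,p}(Q)$ satisfying \eqref{z}.

Take $u_k\in\U(Q_k)$ with $\|\nabla u_k-v_\xi^1\|_{L^p(Q_k\cap D)}+\HH(S_{u_k}\cap D)\to0$. We use the following consequence of the Poincar\'e inequality in $SBV$ \cite[Proposition 7.5]{AFP}: on a ball, a sequence with gradients bounded in $L^p$ and jump sets of vanishing measure has a subsequence which, after subtraction of medians, converges a.e.\ to a $W^{1,p}$ function. Applying \cite[Theorem 4.7]{AFP} to the truncations identifies the gradient of the limit. Since $D$ is connected, chains of balls give $w\in W^{1,p}_{\rm loc}(D)$ with $\nabla w=v_\xi^1$ in $D$. As $\partial D$ is locally Lipschitz and $v_\xi^1\in L^p_{\rm loc}(\R^n)$, the function $w$ extends to $W^{1,p}_{\rm loc}(\R^n)$. No estimate on this extension is needed.

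Let $w_\e:=\e w(\cdot/\e)-c_\e$, with $c_\e\in\R$ chosen so that $u_\e:=\arctan w_\e$ has mean zero on $Q\cap D_\e$. By Remark \ref{rem:conn} and Proposition \ref{compact}, every subsequence has a further subsequence with $\|u_\e-u\|_{L^1(Q\cap D_\e)}\to0$ for some $u\in L^\infty(Q)$. For $\sigma\in\mathcal F$ and $\phi\in C_c^\infty(Q)$, \eqref{flowineq} gives
\[
\int u_\e\sigma^\e\cdot\nabla\phi\,dx=-\int\phi\cos^2(u_\e)\,(\sigma\cdot v_\xi)^\e\,dx .
\]
Passing to the limit and using \eqref{orth}, we obtain $\int u\,\av\sigma\cdot\nabla\phi\,dx=0$. The vectors $\av\sigma$ span $\R^n$, so $u$ is constant and $\av\chi>0$. The normalisation forces $u=0$. Hence there are $h_\e\to0$ with $|Q\cap D_\e\cap\{|w_\e|\ge h_\e\}|\to0$. We truncate $w_\e$ at $\pm h_\e$ and multiply by a cut-off function as in Lemma \ref{corrector}. By the equi-integrability of $|v_\xi^\e|^p$, the resulting functions satisfy \eqref{z}.
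\end{proof}

\begin{theo}[$\Gamma$-convergence]\label{gamma}
Part {\rm II)} of Theorem \ref{main} holds.
\end{theo}

\begin{proof}
We write $\nabla_Vu(z+y):=\nabla u_y(z)$.

\textit{Step 1: liminf inequality.} Let $\|u_\e-u\|_{L^1(A\cap D_\e)}\to0$, and assume that $E_\e(u_\e,A)$ has a finite limit $\Lambda$. Suppose first that $|u_\e|,|u|\le M$. Along a subsequence the measures $F_\e(u_\e,\cdot)$ and $G_\e(u_\e,\cdot)$ converge weakly$^*$ in $A$ to measures $\beta$ and $\mu$ with $\beta(A)+\mu(A)\le\Lambda$. We may also assume that $\sigma^\e\cdot\nabla u_\e\wto h_\sigma$ in $L^p(A)$ for every $\sigma\in\mathcal F$.

Let $b:=\av\sigma$, $\psi\in C^1(\R;[0,1])$ and $\phi\in C_c^\infty(A)$. We test \eqref{flowineq} with $\phi\,\psi(u_\e)$. Since $\sigma^\e$ vanishes outside $D_\e$, we may replace $\psi(u_\e)$ and $\psi'(u_\e)$ by $\psi(u)$ and $\psi'(u)$ with a vanishing error. In the limit,
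\[
\Big|\int_A\big(\psi(u)\,b\cdot\nabla\phi+\phi\,\psi'(u)h_\sigma\big)dx\Big|\le\int_A|\phi|\,d\mu .
\]
Disintegrate $\mu=\int_{V^\perp}\mu_y\,dy+\mu'$, where the projection of $\mu'$ on $V^\perp$ is singular. Test with product functions and differentiate in $y$. For a.e.\ $y$, all $\sigma\in\mathcal F$ and all $\psi$ in a given countable family, we obtain
\begin{equation}\label{chain}
\big|D_b\psi(u_y)-\psi'(u_y)(h_\sigma)_y\,\mathcal H^m\big|\le\mu_y\qquad\text{in }A_y .
\end{equation}
The vectors $b$ span $V$. Taking $\psi$ affine and nonconstant on $[-M,M]$, we get $u_y\in BV(A_y)$. By the chain rule the measure in \eqref{chain} is the sum of the three mutually singular terms
\[
\psi'(u_y)\big(b\cdot\nabla u_y-(h_\sigma)_y\big)\mathcal H^m,\qquad\psi'(\tilde u_y)D^c_bu_y,\qquad[\psi(u_y)]\,b\cdot\nu_{u_y}\,\mathcal H^{m-1}\llcorner S_{u_y},
\]
where $\tilde u_y$ is the approximate limit; for $m=0$ only the first is present. Each term is bounded by $\mu_y$. The choices $\psi(s)=\frac12(1+\sin ks)$ and $\psi(s)=\frac12(1+\cos ks)$, with $k\to\infty$, show that $h_\sigma=b\cdot\nabla_Vu$ and $D^cu_y=0$. Next let $\psi$ pass from $0$ to $1$ within an arbitrary rational interval, and take the supremum over $\sigma$. This gives
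\begin{equation}\label{lowsurf}
\gh(\nu_{u_y})\,\mathcal H^{m-1}\llcorner S_{u_y}\le\mu_y .
\end{equation}
For $s=k(\sigma+\rho)\in\mathcal S$, Lemma \ref{cycle} gives $s^\e\cdot\nabla u_\e\to kh_\sigma=\av s\cdot\nabla_Vu$ in distributions. By Young's inequality, $\beta\ge(\av s\cdot\nabla_Vu-\av{\chi f^*(s)})\,dx$. Hence $\beta\ge\fh(\nabla_Vu)\,dx$, and together with \eqref{lowsurf} this proves $\Eh(u,A)\le\Lambda$.

In general we apply this to the truncations $u_\e^M$ and $u^M$ at $\pm M$. Truncation increases $E_\e$ by at most $c_2|A\cap D_\e\cap\{|u_\e|>M\}|$, so $\Eh(u^M,A)\le\Lambda+c_2\|u\|_{L^1(A)}/M$. We let $M\to\infty$ and use monotone convergence on the slices. Since $\gh$ is a norm on $V$ and \eqref{growth} holds, almost every $u_y$ belongs to $GSBV^p(A_y)$, and $\Eh(u,A)\le\Lambda$.

\smallskip
In the remaining steps $E''$ denotes the $\Gamma$-limsup of $E_\e(\cdot,A)$, which is lower semicontinuous in $L^1(A)$. Recovery sequences are extended by $u$ outside $A$.

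\textit{Step 2: If $A\Subset A'\in\mathcal A$ and $u\in\U(A')$, then $E''(u)\le\widetilde E(u,A')$.} By Theorem \ref{density} we may assume that $u$ is one of the functions $u_k$ described there, and prove $E''(u)\le\widetilde E(u,A)$. Fix $\eta\in(0,1)$. Choose finitely many disjoint cubes $Q^{\nu_i}_{r_i}(x_i)\Subset A$ with $r_i\le\eta$, in which $\overline{S_u}$ is the middle section, and which cover $S_u\cap A$ up to $\HH$-measure $\eta$. Their total volume is at most $\eta\HH(S_u)$. In each cube, extend the restrictions of $u$ to the two halves to Lipschitz functions $u^{(0)},u^{(1)}$ with the same bounds. Replace $u$ there by $\chi_\e u^{(1)}+(1-\chi_\e)u^{(0)}$, with $\chi_\e$ from Lemma \ref{surface}.

Cover the rest of $A\setminus\overline{S_u}$, up to volume $\eta$, by finitely many disjoint cubes in which $\nabla u$ is within $\eta$ of a rational vector. In these cubes replace $u$ by $u+z_\e+\psi_\e$ from Lemma \ref{corrector}. All the modifications are compactly supported in their cubes. The resulting functions satisfy
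\[
\limsup_\e\|u_\e-u\|_{L^1(A)}\le C_u\eta,\qquad\limsup_\e E_\e(u_\e,A)\le\widetilde E(u,A)+C_u\eta,
\]
and we let $\eta\to0$.

\textit{Step 3: If $A\Subset A''$, with $A''$ bounded and open, and $u\in L^\infty(A'')$, then $E''(u)\le\Eh(u,A'')$.} Assume that the right-hand side is finite, and choose $A'\in\mathcal A$ with $A\Subset A'\Subset A''$. For $m=n$ the claim is Step 2. Otherwise identify $V^\perp$ with $\R^{n-m}$. For $h>0$ small and $a\in[0,h)^{n-m}$ define, in $A'$,
\[
u^{h,a}(z+y):=u(z+y')\qquad\text{if }y\in y'+[0,h)^{n-m},\quad y'\in a+h\Z^{n-m}.
\]
For a.e.\ $a$ this function belongs to $\U(A')$. The jumps between different cells have normals in $V^\perp$, where $\gh=0$. Thus the mean over $a$ of $\widetilde E(u^{h,a},A')$ is at most $\Eh(u,A'')$. By continuity of translations, the mean of $\|u^{h,a}-u\|_{L^1(A')}$ tends to zero with $h$. Given $\eta>0$, Markov's inequality yields $a_h$ such that $u^{h,a_h}\to u$ in $L^1(A')$ and $\widetilde E(u^{h,a_h},A')\le\Eh(u,A'')+\eta$. Step 2 gives the claim.

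\textit{Step 4: limsup inequality.} Let $\Eh(u,A)<\infty$. By truncation we may assume that $u$ is bounded. Let $\mu_u$ be the finite measure, concentrated on $A$, defined by the surface term in \eqref{Ehom}. Take a fine cubic grid with $\mu_u$-negligible faces, and mollify the characteristic functions of its closed cubes which meet $\overline A$. Given $\eta>0$, this produces a finite smooth partition of unity $(\phi_i)$ near $\overline A$ with $\sum_i\mu_u(\supp\phi_i)\le\mu_u(A)+\eta$. Since $A$ is Lipschitz and the grid is fine, there are vectors $b_i$ such that $(\overline A\cap\supp\phi_i)+tb_i\subset A$ for small $t>0$. Therefore
\[
u^t:=\sum_i\phi_i\,u(\cdot+tb_i)
\]
is defined in an open neighbourhood $A_t$ of $\overline A$. As $t\to0$ we have $u^t\to u$ and $\nabla_Vu^t\to\nabla_Vu$ in $L^p(A)$. Moreover
\[
\limsup_{t\to0}\mu_{u^t}(A_t)\le\limsup_{t\to0}\sum_i\mu_u(\supp\phi_i+tb_i)\le\mu_u(A)+\eta .
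\]
We shrink $A_t$ so that the volume energy of $u^t$ in $A_t\setminus A$ is at most $t$. Step 3 then gives $E''(u)\le\liminf_t\Eh(u^t,A_t)\le\Eh(u,A)+\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts II)--IV) are Theorem \ref{gamma}, Proposition \ref{integrands} and Theorem \ref{formulas}. If (b) holds, the limit in Proposition \ref{compact} belongs to $SBV^p(A)$ by the liminf inequality, so (a) holds.

By Proposition \ref{necessary}, it remains to show that (a) fails if $\av\chi>0$ and $\gh(\nu)=0$ for some $\nu\neq0$. The functions $w_k(x):=\sin(k\,x\cdot\nu)$ satisfy $\Eh(w_k,Q)=\fh(0)$. From truncated recovery sequences we get $\e_k\to0$ and functions $u_k$ satisfying \eqref{bound} in $Q$, with $\|u_k-w_k\|_{L^1(Q)}\to0$. We can take $\e_k$ so small that
\[
\int_{Q\cap D_{\e_k}}|w_k-u|\,dx-\av\chi\int_Q|w_k-u|\,dx\to0
\]
for all $u$ in a countable dense subset of $L^1(Q)$, and hence for all $u\in L^1(Q)$. Since $\liminf_k\int_Q|w_k-u|\,dx\ge2/\pi$, no subsequence of $(u_k)$ converges as in (a).
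\end{proof}

\section{Random packings and counterexamples}\label{s:pack}

\noindent We prove Theorem \ref{mixing} by showing that a long curve must spend a length proportional to its diameter in $D$. The multiscale scheme is of a type common in dependent percolation; see, \textit{e.g.}, \cite{DRS}.

\begin{proof}[Proof of Theorem \ref{mixing}]
Let $T(x,L)$ be the infimum of $\int\chi_D(\gamma)|\gamma'|\,ds$ over the Lipschitz curves $\gamma$ which start in $\overline Q_L(x)$ and whose endpoints are at $\ell^\infty$-distance at least $L$. We may stop each curve when it first reaches this distance. Hence $T(x,L)$ is determined by $K\cap\overline Q_{3L}(x)$, and it is measurable up to null sets by the projection theorem.

\textit{Step 1: The initial scale.} Suppose that $T(0,L)=0$. Then a minimising sequence of stopped curves lies in shrinking neighbourhoods of $K$. A Hausdorff limit is a connected subset of $K$ which meets $\overline Q_L$ and has diameter at least $L$. It lies in a single ball, of radius at least $L/2$, and this ball covers a fixed fraction of $Q_{3L}$. By Markov's inequality and stationarity,
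\[
P(T(0,L)=0)\le C\,P(0\text{ belongs to a ball of $K$ of radius at least }L/2)\to0\quad\text{as }L\to\infty.
\]

\textit{Step 2: Induction.} For a large integer $k_0\ge C_0$ and numbers $L_0\ge e^{k_0}$ and $a_0>0$, set
\[
l_k:=(k+k_0)^2,\quad L_{k+1}:=l_kL_k,\quad a_{k+1}:=(l_k-7)a_k,\quad p_k:=P(T(0,L_k)<a_k).
\]
Tile $\overline Q_{3L_{k+1}}$ with $(3l_k)^n$ cubes $\overline Q_{L_k}(x)$, and call such a cube bad if $T(x,L_k)<a_k$. On a curve admissible for $T(0,L_{k+1})$, let $x_i$, $0\le i\le l_k$, be the first point at $\ell^\infty$-distance $iL_k$ from the starting point. Suppose that the centres of the bad cubes have mutual $\ell^\infty$-distances less than $6L_k$. Then at most seven of the $x_i$ lie in bad cubes. Each of the other arcs from $x_i$ to $x_{i+1}$ contributes at least $a_k$, so $T(0,L_{k+1})\ge a_{k+1}$. It follows that
\[
p_{k+1}\le(3l_k)^{2n}\big(p_k^2+\alpha(3L_k)\big).
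\]
Since $\log L_k\ge k+k_0$, we have $\alpha(3L_k)\le l_k^{-4n-2}$. Thus $p_k\le l_k^{-2n-1}$ implies
\[
p_{k+1}\le2\cdot9^n\,l_k^{-2n-2}\le l_{k+1}^{-2n-1},
\]
provided $k_0$ is large. By Step 1 we can choose first $L_0$ and then $a_0$ so that $p_0\le l_0^{-2n-1}$. Then $\sum_kp_k<\infty$. Also $a_k\ge cL_k$ for some $c>0$, because $\sum_k1/l_k<\infty$.

\textit{Step 3: From curves to partitions.} Let $t_k:=2\sqrt nL_k$. By the Borel--Cantelli lemma, almost surely for large $k$, every Lipschitz curve in the ball $\{|x|\le nL_k\}$ with endpoints at distance at least $t_k/2$ has length at least $a_k$ in $D$. This ball contains all the cubes $Q^\nu_{t_k}$.

Let $u$ be a competitor for $\m^{\rm pc}(\nu,t_k)$. Slice the cube into squares parallel to $\nu$ and to another edge. In almost every square, $\{u=1\}$ is a bounded planar set of finite perimeter. The essential boundary of such a set is, up to an $\mathcal H^1$-null set, a countable union of rectifiable Jordan curves \cite[Corollary 1]{ACMM}. Near the boundary of the square it is a single arc, formed by the upper half of that boundary and two short segments of the middle line. One of the Jordan curves contains this arc. The rest of that curve joins the two segments inside the square, and so has length at least $a_k$ in $D$. Integrating over the slices gives
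\[
\HH(S_u\cap D)=|Du|(Q_{t_k}^\nu\cap D)\ge a_kt_k^{n-2}\ge c\,t_k^{n-1}.
\]
By \eqref{cell}, $\gh(\nu)\ge c_3c$ for every $\nu\in\mathbb S^{n-1}$. The remaining claims follow from Theorem \ref{main}.
\end{proof}

For a packing, let $\delta(\om)$ be the minimum, over the balls meeting $Q$, of their radii and of their distances from the other balls.

\begin{propo}[Counterexamples]\label{examples}
Let $f=|\xi|^p$ and $g=1$.
\begin{itemize}
\item[(i)] Let $n\ge2$ and let $\Psi\colon[0,\infty)\to[0,\infty)$ be any increasing function. There is an ergodic packing with radii less than $1/2$ and $\E\Psi(1/\delta)<\infty$ such that, almost surely,
\[
\gh(e_n)=\fh(e_n)=0<\liminf_{t\to\infty}t^{-n}\m^{1,p}(e_n,t).
\]
In particular compactness, non-degeneracy and \eqref{sob} all fail.
\item[(ii)] Let $n\ge3$. There is an ergodic open set $D$ with locally Lipschitz boundary such that $\gh$ is a norm and, almost surely, $\fh(e_n)<\liminf_{t\to\infty}t^{-n}\m^{1,p}(e_n,t)$.
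\end{itemize}
\end{propo}

\begin{proof}
Let $S:=(-a,a)^{n-1}$, with $a=\frac12$ in (i) and $a=\frac18$ in (ii), and let $Z:=S\times(-\frac12,\frac12)$. By Vitali's theorem, for each $j\in\N$ there is a nonempty finite union $K_j\subset Z$ of disjoint closed balls, centred on $\{x_n=0\}$, with $\HH((S\times\{0\})\setminus K_j)\le2^{-j}$. Let $(X_k)_{k\in\Z}$ be independent, with $P(X_k=j)=\pi_j>0$ for all $j$, and put
\[
K':=\bigcup_{z\in\Z^n}(K_{X_{z_n}}+z).
\]
All sets and fields below are translated by a common independent vector, uniform in $Q$. This makes them stationary and ergodic.

Choose $\vartheta_j\in C_c^\infty(Z)$ equal to one near $K_j$, and set
\[
b_j:=\frac1{n-1}\big(\dive(\vartheta_jx)\,e_n-\partial_n(\vartheta_jx)\big).
\]
This field is divergence-free and compactly supported in $Z$. It has zero integral and equals $e_n$ near $K_j$. Let $b:=\sum_zb_{X_{z_n}}(\cdot-z)$, and let $D_2:=\bigcup_{z\in\Z^n}(S\times\R+z)\setminus K'$. The field $Y:=\chi_{D_2}(e_n-b)$ is divergence-free, vanishes outside $D_2$, and has mean $(2a)^{n-1}e_n$. If $\pi_j$ decays fast enough, then $\E|Y(0)|^q<\infty$, and $\E\Psi(1/\delta)<\infty$ for the packing $K'$. Every competitor $u$ for $\m^{1,p}(e_n,t)$ satisfies $\int_{Q_t}Y\cdot\nabla u\,dx=\int_{Q_t}Y\cdot e_n\,dx$. By H\"older's inequality and Birkhoff's theorem, there is $c>0$ such that, almost surely for large $t$,
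\begin{equation}\label{conduct}
\int_{Q_t\cap D_2}|\nabla u|^p\,dx\ge c\,t^n .
\end{equation}

(i) Take $K=K'$. For each $j$, almost surely some layer has $X_k\ge j$. Moving the flat interface to the middle plane of that layer costs $O(t^{n-2})$ near the lateral boundary. By \eqref{cell}, $\gh(e_n)\le2^{-j}$. Thus $\gh(e_n)=0$, and part III) gives $\fh(e_n)=\fh(0)=0$. The strict inequality follows from \eqref{conduct}.

(ii) Let $D_1$ be the open $\frac18$-neighbourhood, in the $\ell^\infty$-distance, of the edges of the cubes $Q+z$, $z\in\Z^n$. Since $n\ge3$, it has positive distance from $D_2$. Take $D:=D_1\cup D_2$. The field equal to $e_i$ on the bars of $D_1$ parallel to $e_i$, and to zero elsewhere, satisfies \eqref{flowineq}, as one sees by integrating along lines. By Lemmas \ref{flow} and \ref{maxflow}, $\gh$ is a norm.

Let $\m'(t)$ be the value of $\m^{1,p}(e_n,t)$ for $D_1$ alone. By \eqref{conduct}, $\m^{1,p}(e_n,t)\ge\m'(t)+ct^n$ for large $t$. Now fix $j$, and call a layer weak if $X_k\ge j$. The first and last weak layers in $Q_t$ are at distance $o(t)$ from its bottom and top. Take a smooth almost minimiser for $\m'(t)$ and replace it by $x_n$ in all the tubes $S\times\R+z$. Then consider the tubes whose closure avoids the lateral boundary. In each of them, between the middle planes of consecutive weak layers in $Q_t$, replace $x_n$ by the height of the lower plane. The jumps on the walls of the tubes lie outside $D$. In each tube there are at most $t+1$ other jumps, of total height at most $t$, and each has area at most $2^{-j}$ in $D$. Therefore
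\[
\m_\lambda(e_n,t)\le\m'(t)+C\lambda2^{-j}t^n+o(t^n).
\]
We let $t$, $j$ and $\lambda$ tend to infinity, in this order. By \eqref{cell},
\[
\fh(e_n)\le\liminf_{t\to\infty}t^{-n}\m'(t)\le\liminf_{t\to\infty}t^{-n}\m^{1,p}(e_n,t)-c.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} G. Alberti, C. Mantegazza, A note on the theory of SBV functions, \emph{Boll. Un. Mat. Ital. B} 11 (1997).
\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, Connected components of sets of finite perimeter and applications to image processing, \emph{J. Eur. Math. Soc.} 3 (2001).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BF} M. Barchiesi, M. Focardi, Homogenization of the Neumann problem in perforated domains: an alternative approach, \emph{Calc. Var. Partial Differential Equations} 42 (2011).
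\bibitem{BDV} A. Braides, A. Defranceschi, E. Vitali, Homogenization of free discontinuity problems, \emph{Arch. Ration. Mech. Anal.} 135 (1996).
\bibitem{CDMSZ} F. Cagnetti, G. Dal Maso, L. Scardia, C. I. Zeppieri, Stochastic homogenisation of free-discontinuity problems, \emph{Arch. Ration. Mech. Anal.} 233 (2019).
\bibitem{CS} F. Cagnetti, L. Scardia, An extension theorem in SBV and an application to the homogenization of the Mumford--Shah functional in perforated domains, \emph{J. Math. Pures Appl.} 95 (2011).
\bibitem{ChT} A. Chambolle, G. Thouroude, Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem, \emph{Netw. Heterog. Media} 4 (2009).
\bibitem{CT} G. Cortesani, R. Toader, A density result in SBV with respect to non-isotropic energies, \emph{Nonlinear Anal.} 38 (1999).
\bibitem{Da} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.
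\bibitem{DRS} A. Drewitz, B. R\'ath, A. Sapozhnikov, On chemical distances and shape theorems in percolation models with long-range correlations, \emph{J. Math. Phys.} 55 (2014).
\bibitem{ET} I. Ekeland, R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, 1976.
\bibitem{Ev} L. C. Evans, \emph{Weak Convergence Methods for Nonlinear Partial Differential Equations}, Amer. Math. Soc., 1990.
\bibitem{FGP} M. Focardi, M. S. Gelli, M. Ponsiglione, Fracture mechanics in perforated domains: a variational model for brittle porous media, \emph{Math. Models Methods Appl. Sci.} 19 (2009).
\bibitem{He} M. Heida, Stochastic homogenization on perforated domains III -- General estimates for stationary ergodic random connected Lipschitz domains, \emph{Netw. Heterog. Media} 18 (2023).
\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
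\bibitem{PSZ0} X. Pellet, L. Scardia, C. I. Zeppieri, Homogenization of high-contrast Mumford--Shah energies, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{PSZ} X. Pellet, L. Scardia, C. I. Zeppieri, Stochastic homogenisation of free-discontinuity functionals in random perforated domains, arXiv:2002.01389.
\bibitem{St} G. Strang, Maximal flow through a domain, \emph{Math. Programming} 26 (1983).
\bibitem{Zh} V. V. Zhikov, Connectedness and homogenization. Examples of fractal conductivity, \emph{Sb. Math.} 187 (1996).
\bibitem{ZP} V. V. Zhikov, A. L. Pyatnitskii, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006).
\end{thebibliography}

\end{document}
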